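\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}
\newcommand{\QZ}{\Q_2/\Z_2}\newcommand{\mui}{\mu_{2^\infty}}
\newcommand{\Yb}{\overline Y}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{dfn}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}

\begin{document}
\title{On Brauer groups of Enriques surfaces over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be an Enriques surface over a field of characteristic not $2$. Using a
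rigid Azumaya algebra on the covering $K3$-surface, we prove that the non-zero
class of $\Br(\Yb)$ comes from an element of order $2$ of $\Br(Y)$ if and only
if the canonical class splits off the Galois module $\Pic\Yb$. It then comes
from a quaternion algebra. This computes ${}_2\Br(Y)$ whenever $Y$ has a
rational point. We show that the Galois action on $\Pic\Yb$ does not decide
whether the class comes from the full group $\Br(Y)$. Over $\R$, we give a
formula for the Brauer group of every smooth projective surface.
\end{abstract}
\maketitle

\section*{\S 0. Introduction}

Let $k$ be a field of characteristic not $2$, with separable closure $\bar k$
and Galois group $G=\Gal(\bar k/k)$. Let $Y$ be an Enriques surface over $k$,
and put $\Yb=Y\otimes\bar k$ and $P=\Pic\Yb$. The canonical class $K$ generates
the torsion of $P$, and there is an exact sequence of $G$-modules
\[
0\to\Z/2\xrightarrow{\ K\ }P\to N\to0, \tag{0--1}
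\]
where $N\cong U\oplus E_8$ is the even unimodular lattice of signature $(1,9)$.
The group $\Br(\Yb)$ has a single non-zero element $\alpha$. We say that
$\alpha$ \emph{descends} if it lies in the image of
\[
\Br(Y)\to\Br(\Yb)=\Z/2. \tag{0--2}
\]
If $Y(k)\neq\emptyset$, the kernel of (0--2) is $\Br(k)\oplus H^1(k,P)$. So to
compute $\Br(Y)$, or its $2$-torsion ${}_2\Br(Y)$, one must decide whether
$\alpha$ descends, and to an element of which order.

For $k=\R$, Nikulin and Sujatha \cite{NS} introduced two invariants which make
sense over any $k$.

\begin{dfn}{Definition 0.1}
Put $\epsilon(Y)=1$ if the Hochschild--Serre differential
$d_2\colon H^2(\Yb,\Z/2)^G\to H^2(k,H^1(\Yb,\Z/2))$ is zero, and
$\epsilon(Y)=0$ if it is not. Put
\[
\beta(Y)=\dim H^2(\Yb,\Z/2)^G-\dim(P/2P)^G\in\{0,1\}.
\]
\end{dfn}

They expressed $\dim{}_2\Br(Y)$ through the components of $Y(\R)$, some lattice
invariants, and the numbers $\epsilon(Y)$ and $\beta(Y)$, which they left
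undetermined in general. After further work of Nikulin \cite{N1}, the Brauer
group of every real Enriques surface was found by Krasnov \cite{Kr2} and by
Mangolte and van Hamel \cite{MvH}. These calculations rest on the topology of
$Y(\R)$. Over other fields, descent of Brauer classes is studied in general in
\cite{CTS1}. Algebras representing $\alpha$ over a closed field appear in
\cite{CV} and \cite{Re}, and the descent of $\alpha$ is examined for particular
families in \cite{BB} and \cite{J}.

Our main result settles the $2$-torsion for all $k$ and all $Y$. It does not
require a rational point.

\begin{stm}{Theorem 0.1}
Let $Y$ be an Enriques surface over a field of characteristic not $2$. The
following are equivalent:
\begin{itemize}
\item[(a)] the sequence {\rm(0--1)} of $G$-modules splits;
\item[(b)] $\beta(Y)=1$;
\item[(c)] $\alpha$ is the image of an element of order $2$ of $\Br(Y)$;
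\item[(d)] $\alpha$ is the image of the class of a quaternion Azumaya algebra
on $Y$.
\end{itemize}
When they hold, $\epsilon(Y)=1$.
\end{stm}
\begin{proof} See Sect.~2.5. \end{proof}

\begin{stm}{Corollary 0.2}
If $Y(k)\ne\emptyset$, then
\[
{}_2\Br(Y)\cong{}_2\Br(k)\oplus{}_2H^1(k,P)\oplus(\Z/2)^{\beta(Y)}.
\]
If moreover {\rm(0--1)} splits, then
$\Br(Y)\cong\Br(k)\oplus k^*/k^{*2}\oplus H^1(k,N)\oplus\Z/2$.
\end{stm}

In particular, $\alpha$ descends as soon as $G$ acts trivially on $\Pic\Yb$.
As a sequence of groups, (0--1) has $2^{10}$ splittings. Hence $\alpha$ always
descends to a quaternion algebra over an extension of $k$ of degree at most
$2^{10}$.

For elements of higher order, let $P_G$ be the group of coinvariants. Condition
(a) says that $K\notin2P_G$. The natural analogue for the whole Brauer group is
the condition $K\neq0$ in $P_G$. Let
\[
\delta\colon H^1(k,N)\to H^2(k,\Z/2)={}_2\Br(k)
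\]
be the boundary map of (0--1).

\begin{stm}{Theorem 0.3}
If $\alpha$ descends, then $K\ne0$ in $P_G$. The converse holds in each of the
following cases:
{\rm(i)} $H^1(k,N)$ has odd order;
{\rm(ii)} $Y(k)\ne\emptyset$ and $\delta$ is surjective;
{\rm(iii)} $k=\R$.
\end{stm}
\begin{proof} See Sect.~3.1. \end{proof}

The converse is false in general. In fact no condition on the image of $G$ in
$\Aut(P)$ is equivalent to descent, so the restriction to $2$-torsion in
Theorem 0.1 cannot be removed.

\begin{stm}{Theorem 0.4}
There are a number field $k$, an Enriques surface $Y$ over $k$ with
$Y(k)\neq\emptyset$, and a quadratic extension $k'/k$ with the following
properties. The groups $\Gal(\bar k/k)$ and $\Gal(\bar k/k')$ have the same
image in $\Aut(P)$, of order $2$. The class $\alpha$ descends over $k'$, but
not over $k$.
\end{stm}
\begin{proof} See Sects.~3.2 and 3.3. \end{proof}

Finally we keep $k=\R$ and allow the surface to be arbitrary, as in the problem
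with which \cite{NS} opens. Let $V$ be a smooth projective geometrically
connected real surface, $\theta$ the conjugation of $V(\C)$, and
$V_1,\dots,V_s$ the components of $V(\R)$.

\begin{dfn}{Definition 0.2}
Let $r$ be the dimension of the $(-1)$-eigenspace of $\theta$ in
$H^2(V(\C),\Q)$ minus the Picard number of $V$ over $\R$. Let $A$ be the
quotient of $H_1(V(\C),\Z)$ by the images of $1+\theta$ and of
$H_1(V(\R),\Z)$.

If $s>0$, choose points $p_j\in V_j$ and paths $c_j$ from $p_1$ to $p_j$ in
$V(\C)$. Let $\ell_j\in A$ be the class of the loop $c_j-\theta c_j$, and put
\[
\Lambda=(A\oplus\Z\gamma_2\oplus\dots\oplus\Z\gamma_s)/
\langle2\gamma_j-\ell_j:\ 2\le j\le s\rangle .
\]
If $s=0$, choose a path $c$ from a point to its conjugate, and put
$\Lambda=A/\langle c+\theta c\rangle$.
\end{dfn}

\begin{stm}{Theorem 0.5}
There is an isomorphism
\[
\Br(V)\cong(\Q/\Z)^r\oplus\Tors\Lambda\oplus(\Z/2)^s
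\]
under which evaluation on $V_1,\dots,V_s$ is the projection to $(\Z/2)^s$.
\end{stm}
\begin{proof} See \S4. \end{proof}

The surjectivity of the evaluation map is due to Krasnov \cite{Kr1}. The method
of \S4, equivariant cohomology, is that of \cite{N1}, \cite{Kr2}, \cite{Kr3} and
\cite{MvH}, where many cases are computed. We know no reference for the formula
without hypotheses on $V$. It covers the generalized Enriques surfaces proposed
in \cite[\S0]{NS}; see Corollary 4.3.

The substance of Theorem 0.1 is the implication (a)$\Rightarrow$(d). For a very
general $Y$, a splitting of (0--1) determines a quaternion algebra on the
covering $K3$-surface, unique up to a unique isomorphism. Its existence comes
from Yoshioka's theorem on twisted sheaves \cite{Yo}, and its uniqueness from
Mukai's argument for rigid bundles \cite{Mu}. (It is the algebraic form of the
rigid $SO(3)$-instanton on a $K3$-surface; compare \cite{Kro}.) Such an algebra
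descends to $Y$ over the ground field, and every other surface is reached by
specialization. Theorem 0.4 is obtained by twisting a deformation of a real
Enriques surface and computing at a real place.

\section*{\S 1. The Hochschild--Serre spectral sequence of an Enriques surface}

We use the following facts from \cite[Ch.~1]{CDL}. The universal covering
$\pi\colon X\to\Yb$ has degree $2$, and $X$ is a $K3$-surface. The groups
$H^1(\mathcal O_Y)$, $H^2(\mathcal O_Y)$ and $H^2(T_Y)$ vanish. We have
$H^2(\Yb,\Z_2(1))=P\otimes\Z_2$ and $\Br(\Yb)=\Z/2$. (For imperfect $k$, see
also \cite[\S5.2]{CTS2}.)

By the Kummer sequence, $P/2P$ is a hyperplane in $H^2(\Yb,\mu_2)$, and the
classes outside it map to $\alpha$. The class $K$ is non-zero in $P/2P$ and
orthogonal to $P/2P$. So Poincar\'e duality gives
\[
P/2P=K^\perp,\qquad H^2(\Yb,\mu_2)/\langle K\rangle=\Hom(P,\Z/2). \tag{1--1}
\]
In the same way we have isomorphisms of $G$-modules
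\[
H^1(\Yb,\mui)=H^1(\Yb,\mu_2)=\Z/2,\qquad H^2(\Yb,\mui)=\Hom(P,\QZ). \tag{1--2}
\]
Since $N$ is unimodular, the Kummer subgroup $P\otimes\QZ=N\otimes\QZ$ consists
of the homomorphisms which vanish on $K$. Thus $\lambda\in\Hom(P,\QZ)$ maps to
$\alpha$ exactly when $\lambda(K)\neq0$.

Denote the differential $d_2^{0,2}$ for the sheaf $\mui$ by
\[
o\colon\Hom(P,\QZ)^G\to H^2(k,\Z/2)={}_2\Br(k).
\]

\begin{stm}{Lemma 1.1}
The class $\alpha$ descends if and only if some $\lambda\in\Hom(P,\QZ)^G$ with
$\lambda(K)\ne0$ lifts to $H^2(Y,\mui)$. If $Y(k)\ne\emptyset$ or $k=\R$, an
invariant $\lambda$ lifts if and only if $o(\lambda)=0$.
\end{stm}
\begin{proof}
If an element of $\Br(Y)$ maps to $\alpha$, so does its $2$-primary component,
and this component comes from $H^2(Y,\mui)$. The first assertion follows.

The only further differential on $\lambda$ takes values in a quotient of
$H^3(k,\mui)$. This group is zero for $k=\R$. If $Y(k)\ne\emptyset$, it injects
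into $H^3(Y,\mui)$, so the differential is again zero.
\end{proof}

Let $\partial\colon(N\otimes\QZ)^G\to H^1(k,N)$ be the boundary map of the
sequence $0\to N\to N[1/2]\to N\otimes\QZ\to0$. Its image is the $2$-primary
part of the finite group $H^1(k,N)$. The next lemma is a compatibility of the
kind used in \cite{CTS1}.

\begin{stm}{Lemma 1.2}
For $\nu\in(N\otimes\QZ)^G$ we have $o(\nu)=\delta(\partial\nu)$.
\end{stm}
\begin{proof}
Let $C=R\Gamma(\Yb,\mathbf G_m)$, a complex of discrete $G$-modules, and let
$D$ be the complex $\Z\to\Z[1/2]$ in degrees $0$ and $1$. The Kummer sequence
gives $R\Gamma(\Yb,\mui)=C\otimes D$. Consider the maps
\[
C\otimes D\longleftarrow(\tau_{\le1}C)\otimes D\longrightarrow P[-1]\otimes D .
\]
As $\bar k^*$ is $2$-divisible, the right map is bijective on $H^1$ and $H^2$.
The left map is bijective on $H^1$ and is the Kummer inclusion on $H^2$. Hence
$o(\nu)$ may be computed in the two-term complex $P\to N[1/2]$. There it is the
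composite of the two boundary maps. Signs do not matter, since the target is
killed by $2$.
\end{proof}

\section*{\S 2. Construction of a quaternion algebra using the covering
$K3$-surface}

\subsection*{2.1. Notation}
By a \emph{splitting} we mean a homomorphism $\lambda\colon P\to\Z/2$ with
$\lambda(K)=1$. By (1--1), it is the same as a pair $\{u,u+K\}$ in
$H^2(\Yb,\mu_2)$ with $u\cdot K=1$. The class
\[
w=\pi^*u\in H^2(X,\mu_2)
\]
depends only on $\lambda$. We say that $\lambda$ is \emph{realized} over $k$ if
some $\xi\in H^2(Y,\mu_2)$ restricts to $u$ or to $u+K$, and the image of $\xi$
in $\Br(k(Y))$ has index at most $2$. We shall prove the following.

\begin{stm}{Theorem 2.1.1}
Every $G$-invariant splitting is realized over $k$.
\end{stm}

A quaternion Azumaya algebra is a $PGL_2$-torsor. By its \emph{class} in
$H^2(\,\cdot\,,\mu_2)$ we mean the obstruction to lifting it to an
$SL_2$-torsor.

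\subsection*{2.2. A rigid algebra on the $K3$-surface}
In this subsection the ground field is algebraically closed of characteristic
$0$. We fix a splitting and assume that $\rk\Pic X=10$.

The covering involution then acts trivially on the torsion-free group $\Pic X$.
Invariant line bundles descend along a cyclic \'etale covering, so
$\Pic X=\pi^*P$. Since $H^1(Y,\Z/2)=\Z/2$, the Gysin sequence of $\pi$ gives
\[
\ker\bigl(\pi^*\colon H^2(Y,\mu_2)\to H^2(X,\mu_2)\bigr)=\langle K\rangle .
\tag{2--2--1}
\]
The following facts are known; see \cite{Be} and \cite[Lemma 3.4.3]{NS}.

\begin{stm}{Lemma 2.2.1}
The image of $w$ in $\Br(X)$ is not zero. Over $\C$, every lift
$b\in H^2(X(\C),\Z)$ of $w$ satisfies $b^2\equiv2\pmod4$.
\end{stm}
\begin{proof}
If $w$ came from $\Pic X=\pi^*P$, then (2--2--1) would give $u\in P/2P$,
contrary to $u\cdot K=1$.

By Wu's formula, $u^2=u\cdot K=1$. So the Pontryagin square of $u$ is an odd
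element of $H^4(Y(\C),\Z/4)=\Z/4$. Its pull-back is $b^2\bmod4$, and $\pi$ has
degree $2$.
\end{proof}

We use Yoshioka's theorem \cite[\S3, Theorem 3.16]{Yo} in the following form.
Let $X$ be a complex projective $K3$-surface, and let $(n,b,a)\in H^*(X(\C),\Z)$
be primitive, with $n>0$ and $b^2-2na\ge-2$. The class $b$ need not be
algebraic. Then there is a stable torsion-free twisted sheaf $E$ of rank $n$
such that $\chi(E,E)=2na-b^2$ and the algebra $\mathcal End(E^{**})$ has class
$b\bmod n$ in $H^2(X(\C),\Z/n)$.

\begin{stm}{Proposition 2.2.2}
There is a quaternion Azumaya algebra $\mathcal B$ on $X$ with class $w$ and
$\chi(X,\mathcal B)=2$. Between any two such algebras there is exactly one
isomorphism.
\end{stm}
\begin{proof}
By Lemma 2.2.1, a quaternion algebra $\mathcal B$ of class $w$ is a division
algebra at the generic point. So $H^0(X,\mathcal B)$ is a finite-dimensional
algebra without zero divisors, and consists of the constants. By Serre duality
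and the trace form, $h^2(\mathcal B)=1$ as well. Hence
\[
\chi(X,\mathcal B)\le2. \tag{2--2--2}
\]

\emph{Existence.} Over $\C$, apply Yoshioka's theorem to the vector
$(2,b,(b^2+2)/4)$. It is integral by Lemma 2.2.1, and primitive because its
square is $-2$. Put $\mathcal B=\mathcal End(E^{**})$. By Riemann--Roch,
\[
\chi(X,\mathcal B)=\chi(E,E)+4\operatorname{length}(E^{**}/E)\ge2,
\]
and (2--2--2) gives equality.

In general, $Y$ is defined over an algebraically closed subfield which embeds
in $\C$. Picard groups and \'etale cohomology do not change under extension of
algebraically closed fields. Spread out the complex algebra over a variety over
this subfield, and restrict it to a closed point. This preserves its class and
its Euler characteristic.

\emph{Uniqueness.} Let $\mathcal B'$ be another such algebra. The two classes in
$H^2(X,\mu_2)$ agree. So $\mathcal B=\mathcal End(E)$ and
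$\mathcal B'=\mathcal End(E')$, where $E$ and $E'$ are twisted bundles of rank
$2$ with trivial determinant on the same $\mu_2$-gerbe. The ordinary bundle
$\mathcal Hom(E,E')$ has rank $4$, $c_1=0$ and
$c_2=(c_2(\mathcal B)+c_2(\mathcal B'))/2$. Its Euler characteristic is
therefore $2$. By Serre duality there is a non-zero map $E\to E'$ or $E'\to E$.

There is no twisted sheaf of rank $1$, by Lemma 2.2.1. So the map has generic
rank $2$. Its determinant is a non-zero section of $\mathcal O_X$, and the map
is an isomorphism. Thus $\mathcal B\cong\mathcal B'$.

By Skolem--Noether, an automorphism of $\mathcal B$ is induced by an isomorphism
$E\to E\otimes L$ with $L\in\Pic X$. Taking determinants gives
$L^2\cong\mathcal O_X$, so $L$ is trivial. The isomorphism is then a section of
$\mathcal B$, hence a constant. So $\Aut(\mathcal B)$ is trivial.
\end{proof}

\subsection*{2.3. The case of Picard number ten}

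\begin{stm}{Proposition 2.3.1}
Theorem {\rm2.1.1} holds if $k$ has characteristic $0$ and the covering surface
$X$ of $\Yb$ has Picard number $10$.
\end{stm}
\begin{proof}
The composite $X\to\Yb\to Y$ is the universal pro-\'etale covering of $Y$. Its
group $\Pi$ is an extension of $G$ by $\Z/2$. Since $\lambda$ is $G$-invariant,
$w$ is $\Pi$-invariant. By Proposition 2.2.2, for each $\gamma\in\Pi$ there is a
unique isomorphism $\gamma^*\mathcal B\cong\mathcal B$.

Choose a finite Galois covering $X_1\to Y$ such that $X_1$ is a model of $X$
over a finite extension $k_1/k$ and $\mathcal B$ is defined on $X_1$. The
isomorphisms between $\mathcal B$ and its conjugates under $\Gal(X_1/Y)$ are
unique over $\bar k$. So they are defined over $k_1$ and satisfy the cocycle
condition. Hence $\mathcal B$ descends to a quaternion Azumaya algebra on $Y$.
Its class $\xi$ pulls back to $w$. By (2--2--1), $\xi$ restricts to $u$ or
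$u+K$ on $\Yb$.
\end{proof}

\subsection*{2.4. Specialization}
Let $f\colon\mathcal Y\to T$ be a smooth projective family of Enriques surfaces,
with $2$ invertible on $T$. The sheaf $R^2f_*\mu_2$ is locally constant. A
\emph{splitting over $T$} is a section of $R^2f_*\mu_2/\langle K\rangle$ whose
product with $K$ is $1$.

\begin{stm}{Lemma 2.4.1}
Let $T=\Spec O$, where $O$ is a discrete valuation ring with fraction field $F$
and residue field $\kappa$. If a splitting over $T$ is realized over $F$, it is
realized over $\kappa$.
\end{stm}
\begin{proof}
Let $\xi$ realize it over $F$. By purity there is an exact sequence
\[
H^2(\mathcal Y,\mu_2)\to H^2(\mathcal Y_F,\mu_2)\to
H^1(\mathcal Y_\kappa,\Z/2).
\]
Adjoin to $O$ a square root of a uniformizer. This leaves $\kappa$ unchanged and
multiplies the residue of $\xi$ by $2$. So we may assume that $\xi$ extends to
$\mathcal Y$. The extension defines a section of
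$R^2f_*\mu_2/\langle K\rangle$. This section equals the given splitting at the
generic point, and therefore also at the closed point.

Let $O'$ be the local ring of $\mathcal Y$ at the generic point of
$\mathcal Y_\kappa$. It is a discrete valuation ring, and the image of $\xi$ in
$\Br(O')$ has generic index at most $2$. So this image is represented by a
quaternion Azumaya algebra over $O'$, namely a maximal order. Its restriction to
$\kappa(\mathcal Y_\kappa)$ thus has index at most $2$.
\end{proof}

Let $S$ be the open subscheme of the Hilbert scheme of $\mathbf P^n_{\Z[1/2]}$
which parametrizes Enriques surfaces $Y$ with $H^1(\mathcal O_Y(1))=0$. The
Euler sequence and $H^2(\mathcal O_Y)=0$ give $H^1(T_{\mathbf P^n}|_Y)=0$.
Together with $H^2(T_Y)=0$, this shows that the normal bundle has $H^1=0$ and
that the Kodaira--Spencer map is surjective. Thus $S$ is smooth over $\Z[1/2]$,
and the family over $S(\C)$ is complete at every point.

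By the local Torelli theorem \cite{Ho}, the period map is open on $S(\C)$. So
the geometric fibre over a generic point of $S$ becomes, under a suitable
embedding in $\C$, a surface with very general period. In particular its
covering $K3$-surface has Picard number $10$.

\begin{proof}[Proof of Theorem 2.1.1]
Embed $Y$ by a sufficiently ample line bundle, so that it gives a point of
$S(k)$. Let $R_0=k$ in characteristic $0$, and let $R_0$ be a Cohen ring of $k$
otherwise. Let $R$ be the completed local ring of $S\otimes R_0$ at this point.
It is regular, has residue field $k$, and is flat over $S$. By flatness, the
generic point of $\Spec R$ maps to a generic point of $S$.

As $R$ is henselian, the $G$-invariant splitting extends to a splitting over
$\Spec R$. By Proposition 2.3.1, it is realized over the fraction field of $R$.

Let $t_1,\dots,t_m$ be a regular system of parameters of $R$, and let $F_i$ be
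the fraction field of $R/(t_1,\dots,t_i)$. For $i<m$, the localization of
$R/(t_1,\dots,t_i)$ at $(t_{i+1})$ is a discrete valuation ring with fraction
field $F_i$ and residue field $F_{i+1}$. By Lemma 2.4.1 and induction, the
splitting is realized over $F_m=k$.
\end{proof}

\subsection*{2.5. Proof of Theorem 0.1 and Corollary 0.2}
Assume (a). Theorem 2.1.1 gives an element of $\Br(Y)$ which maps to $\alpha$
and has generic index $2$. On a regular surface, a maximal order in an
unramified division algebra is an Azumaya algebra \cite{AG}. This proves (d),
and (d) clearly implies (c).

An element as in (c) lifts to $H^2(Y,\mu_2)$. The lift restricts to an invariant
class outside $P/2P$, which gives (b). By (1--1), the product with such a class
is an invariant splitting. So (b) implies (a).

Now suppose that (0--1) splits, so that $\delta=0$. By (1--2), the differential
in Definition 0.1 is the composite of
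$H^2(\Yb,\mu_2)^G\to H^2(\Yb,\mui)^G$ with $o$. It vanishes on $(P/2P)^G$ by
Lemma 1.2, and on one class outside $P/2P$ by Theorem 2.1.1. Hence
$\epsilon(Y)=1$. This proves Theorem 0.1.

If $\beta(Y)=1$, then (0--2) is a split surjection by (c), and
$H^1(k,P)=k^*/k^{*2}\oplus H^1(k,N)$ by (a). If $\beta(Y)=0$, then ${}_2\Br(Y)$
lies in the kernel of (0--2). Corollary 0.2 follows. \qed

\section*{\S 3. Descent to elements of higher order}

\subsection*{3.1. Proof of Theorem 0.3}
An invariant $\lambda\colon P\to\QZ$ with $\lambda(K)\ne0$ exists exactly when
$K\neq0$ in $P_G$. So the necessity follows from Lemma 1.1. For the converse, fix
such a $\lambda$.

(i) Here $\partial=0$, so $(N\otimes\QZ)^G$ is a quotient of $N^G[1/2]$ and is
$2$-divisible. It contains $2\lambda$. Write $2\lambda=2\nu$ with
$\nu\in(N\otimes\QZ)^G$. Then $\lambda-\nu$ is an invariant splitting, and
Theorem 0.1 applies.

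(ii) By Lemma 1.2, there is $\nu\in(N\otimes\QZ)^G$ with $o(\nu)=o(\lambda)$.
Apply Lemma 1.1 to $\lambda-\nu$.

(iii) Let $G=\{1,\theta\}$. By Theorem 0.1 we may assume that $K\in2P_G$, say
$K=2p+(1-\theta)p'$. Applying $1+\theta$ shows that $(1+\theta)p$ is $0$ or $K$.
If it were $0$, we would have $K=(1-\theta)(p+p')$, which is excluded. So
$(1+\theta)p=K$, and $p$ defines an element of $H^1(\R,N)$ on which $\delta$ is
not zero. Thus $\delta$ maps onto $\Br(\R)$, and we conclude as in (ii). \qed

\subsection*{3.2. A surface with a prescribed Galois action}
The automorphisms of $P$ which are trivial on $N$ are the maps
\[
t_z(p)=p+(z\cdot p)K,\qquad z\in N/2N .
\]
Given a decomposition $N=U\oplus E_8$, let $\iota$ be the involution of $P$
which is $1$ on the preimage of $U$ and $-1$ on the preimage of $E_8$. It
commutes with every $t_z$.

For a real Enriques surface with conjugation $\theta$, the Galois action on $N$
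is minus the topological action on $H^2(Y(\C),\Z)/\Tors$. So the Lefschetz
formula reads
\[
\chi(Y(\R))=2-\tr(\theta\mid N). \tag{3--2--1}
\]

We use Hilbert's irreducibility theorem in the following form.

\smallskip
(H) \emph{Let $T$ be a smooth irreducible variety over a number field contained
in $\R$, and let $T'\to T$ be a connected finite \'etale covering. Every
non-empty open subset of $T(\R)$ contains a point lying over a closed point of
$T$ whose fibre in $T'$ is connected.}
\smallskip

To see this, map a dense open subset of $T$ to $\mathbf A^m$ by an \'etale
morphism, and use the density of Hilbert sets in $\R^m$.

\begin{stm}{Proposition 3.2.1}
There are a number field $k_0\subset\R$, an Enriques surface $Y$ over $k_0$ with
a rational point, a decomposition $N=U\oplus E_8$, and classes
$x\in E_8/2E_8$ and $y\in N/2N$ with $x\cdot y=1$, such that:
\begin{itemize}
\item[(1)] the image of the Galois group in $\Aut(P)$ is
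$\langle\iota t_x,t_y\rangle\cong(\Z/2)^2$;
\item[(2)] complex conjugation acts as $\iota t_x$.
\end{itemize}
\end{stm}
\begin{proof}
\emph{Step 1: the class $x$.}
By \cite{N2} (see also \cite[Sect.~3.8]{NS}), there is a real Enriques surface
$Y_0$ whose real part is connected and non-orientable, with Euler characteristic
$-8$. By (3--2--1), conjugation acts trivially on $N$. So it acts on $P$ as some
$t_x$.

By \cite[Theorem 1.3]{MvH}, or by Corollary 4.3 below, $\Br(Y_0)=\Z/2$. Hence
$H^1(\R,P)=0$, which forces $x\ne0$.

The group $O(N)$ maps onto the orthogonal group of the form $z^2/2\bmod2$ on
$N/2N$ \cite{BP}. By Witt's theorem it has two orbits of non-zero vectors, and
both meet $E_8/2E_8$. So we can choose $N=U\oplus E_8$ with $x\in E_8/2E_8$.

\emph{Step 2: the class $y$.}
The group $O(N)$ acts properly discontinuously on the vectors of positive square
in $N\otimes\R$. So the ample vectors with trivial stabilizer form a non-empty
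open cone. Choose $h\in N$ in this cone with $h\equiv x\pmod 2$, and let
$L\in P$ lift $h$. The class $2L$ is invariant, and it is defined over $\R$
because $Y_0(\R)\ne\emptyset$. After replacing $h$ by a large odd multiple, the
complete system $|2L|$ gives a real point of the Hilbert scheme $S$ of
Sect.~2.4. Let $T$ be the connected component of $S_\Q$ through this point.

The Picard groups of the geometric fibres form a local system on $T$. Its
monodromy group $\Gamma\subset\Aut(P)$ fixes $h$. So $\Gamma$ is trivial on $N$
and consists of maps $t_z$. It contains the complex conjugation $t_x$.

Since $h$ is not divisible by $2$, a theorem of Knutsen \cite[Theorem 1.1]{Kn}
says that $(Y_{0,\C},L)$ and $(Y_{0,\C},L+K)$ lie in the same irreducible
component of the moduli space of polarized Enriques surfaces. Consider the double
covering of $T(\C)$ given by the two square roots of $\mathcal O(1)$. Its
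quotient by the connected group $PGL_{n+1}(\C)$ is open in this moduli space.
Hence the two points over $Y_0$ lie in one connected component of the covering.
So $\Gamma$ contains an element $t_y$ with $t_y(L)=L+K$. This means that
$x\cdot y=1$.

\emph{Step 3: the involution.}
Let $Z$ be a complex Enriques surface with very general period. By \cite{BP},
$\Aut(Z)$ maps isomorphically onto the group of isometries of $N$ which preserve
the positive cone and are trivial modulo $2$. So a unique automorphism $\varphi$
acts as $(1,-1)$ on $U\oplus E_8$, and it is an involution.

We claim that $\varphi$ acts on $P$ as $\iota$. Let $\Z^-$ be the non-trivial
local system of rank $1$ on $Z(\C)$. Then
$H_1(Z(\C),\Z^-)=H_1(\Z/2,\Z^-)=0$. By universal coefficients and Poincar\'e
duality, $M=H^2(Z(\C),\Z^-)$ is torsion-free and $H^3(Z(\C),\Z^-)=0$. So
$H^2(Z(\C),\Z/2)=M/2M$, and $M$ embeds in the anti-invariant cohomology of the
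covering $K3$-surface.

The period is very general, so a lift of $\varphi$ acts on this cohomology as
$\pm1$. Hence $\varphi$ is trivial on $H^2(Z(\C),\Z/2)$, and so on $P/2P$. For
$p\in P$ we get $\varphi(p)-\iota(p)\in\langle K\rangle\cap2P=0$. This proves
the claim.

Apply this to the geometric generic fibre over $T$. The monodromy is trivial on
$N$, so by uniqueness $\varphi$ is defined over the function field of $T$. It
extends to an involution of the family over a dense open subset
$T^\circ\subset T$.

\emph{Step 4: specializing and twisting.}
Conjugation acts as $t_x$ at all real points of $T$ near $Y_0$. As $T$ is
smooth, some of them lie in $T^\circ$. By (H), there is a fibre over a number
field contained in $\R$ which carries $\varphi$, has Galois image $\Gamma$, and
has conjugation $t_x$. Pass to the fixed field $k_0$ of
$\langle t_x,t_y\rangle$. It is still contained in $\R$.

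Twist this fibre by $\varphi$, along the quadratic character which is
non-trivial on $t_x$ and trivial on $t_y$. The resulting surface $Y$ satisfies
(1) and (2). By (3--2--1), $\chi(Y(\R))=8$, so $Y(\R)\ne\emptyset$.

Finally apply (H) to $Y$ and to its base change to the splitting field of $P$.
This gives a finite extension of $k_0$ inside $\R$ over which $Y$ has a point
and the Galois image is unchanged. Replace $k_0$ by this extension.
\end{proof}

\subsection*{3.3. Proof of Theorem 0.4}
Take $Y$ as in Proposition 3.2.1 and put $g=\iota t_x$. Let $k$ be the fixed
field of $g$. It is a quadratic extension of $k_0$ contained in $\R$, and
$G=\Gal(\bar k/k)$ acts on $P$ through $\langle g\rangle$.

Write $p\in P$ as $p_U+p_E$, with $p_U$ over $U$ and $p_E$ over $E_8$. Then
\[
g(p)=p_U-p_E+(x\cdot p_E)K. \tag{3--3--1}
\]
If $g(p)-p$ is a torsion element, then so is $p_E$, and $g(p)-p=0$. Hence
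$K\ne0$ in $P_G$.

Suppose that $\alpha$ descends over $k$. By Lemma 1.1, some $\lambda$ with
$\lambda(K)=1/2$ lifts to $H^2(Y_k,\mui)$. Conjugating the lift by
$\Gal(k/k_0)$ shows that $\lambda\circ t_y$ lifts too. Hence so does
\[
\nu=\lambda\circ t_y-\lambda=y\otimes\tfrac12\in(N\otimes\QZ)^G .
\]
In particular $o(\nu)$ vanishes over $\R$.

We compute it by Lemma 1.2. Represent $y$ by $y_U+y_E\in U\oplus E_8$. Over
$\R$, the class $\partial\nu$ is given by $(g-1)(y_U+y_E)/2=-y_E$. If $p\in P$
lifts $-y_E$, then $\delta(\partial\nu)\in H^2(\R,\Z/2)=\langle K\rangle$ is
$p+g(p)$. By (3--3--1),
\[
p+g(p)=(x\cdot y_E)K=(x\cdot y)K=K .
\]
This contradiction shows that $\alpha$ does not descend over $k$.

Now choose any invariant $\lambda$ with $\lambda(K)\ne0$. As $k$ is a number
field, $o(\lambda)\in{}_2\Br(k)$ is split by infinitely many quadratic
extensions. Let $k'$ be one of them, other than the splitting field of $P$. Over
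$k'$ the Galois image is still $\langle g\rangle$, and $\alpha$ descends by
Lemma 1.1. \qed

\subsection*{3.4. A remark about the remaining case}
Suppose that $Y(k)\neq\emptyset$. If $K\notin2P_G$, then Corollary 0.2 gives
$\Br(Y)$. If $K=0$ in $P_G$, then $\Br(Y)=\Br(k)\oplus H^1(k,P)$ by Theorem 0.3.

In the remaining case, fix an invariant $\lambda$ with $\lambda(K)\ne0$. By
Lemmas 1.1 and 1.2, $\alpha$ descends exactly when $o(\lambda)$ lies in the image
of $\delta$. By Theorem 0.4, both outcomes occur for the same action on $P$. We
do not have a closed formula for $o(\lambda)$ in this case. It would be
interesting to find one in terms of the Galois action on the cohomology of the
covering $K3$-surface.

\section*{\S 4. The Brauer group of an arbitrary real surface}

We use the notation of Definition 0.2, with $G=\{1,\theta\}$. Put
$Q=V(\C)/G$, and let $j\colon Q^\circ\to Q$ be the inclusion of the complement
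of $V(\R)$. Since $\theta$ preserves orientation, $Q^\circ$ is an oriented
$4$-manifold. The sign module $\Z(1)$ defines a local system $\Z^-$ on it.

\begin{stm}{Lemma 4.1}
Restriction to $Q^\circ$ and to the real points gives an isomorphism
\[
H^3_G(V(\C),\Z(1))\cong H^3(Q^\circ,\Z^-)\oplus(\Z/2)^s .
\]
\end{stm}
\begin{proof}
Let $\mathcal K$ be the derived invariant direct image of $\Z(1)$ on $Q$, so
that $H^*(Q,\mathcal K)=H^*_G(V(\C),\Z(1))$. Then $j^*\mathcal K=\Z^-$, and we
have a map $\mathcal K\to Rj_*\Z^-$. On the stalks at a real point it induces
the restriction
\[
H^i(\R\mathbf P^\infty,\Z^-)\to H^i(\R\mathbf P^1,\Z^-).
\]
For $i=0,1,2,3$ the source is $0,\ \Z/2,\ 0,\ \Z/2$. The map is bijective for
$i\le2$, and the target is zero for $i\ge2$. Hence
\[
\mathcal K\to Rj_*\Z^-\oplus\tau_{\ge3}\mathcal K
\]
is a quasi-isomorphism. Finally,
$H^3(Q,\tau_{\ge3}\mathcal K)=H^0(V(\R),\Z/2)$.
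\end{proof}

\begin{stm}{Lemma 4.2}
$H^3(Q^\circ,\Z^-)\cong\Lambda$.
\end{stm}
\begin{proof}
Choose a fine invariant triangulation of $V(\C)$ in which every invariant
simplex is fixed pointwise. Let $C$ be its chain complex, and let
$C^+=C_*(V(\R))+(1+\theta)C$ be the subcomplex of invariant chains. The quotient
$C/C^+$ computes the Borel--Moore homology of $Q^\circ$ with coefficients in
$\Z^-$. By Poincar\'e duality, $H^3(Q^\circ,\Z^-)\cong H_1(C/C^+)$. We have an
exact sequence
\[
H_1(C^+)\to H_1(V(\C),\Z)\to H_1(C/C^+)\to H_0(C^+)\xrightarrow{\deg}\Z.
\tag{4--1}
\]

The transfer gives an exact sequence
$0\to C_*(Q)\to C^+\to C_*(V(\R),\Z/2)\to0$. The composite
$H_1(V(\R),\Z)\to H_1(C^+)\to H_1(V(\R),\Z/2)$ is surjective. It follows that
$H_1(C^+)$ is generated by $H_1(V(\R),\Z)$ and the transfer of $H_1(Q,\Z)$. It
also follows that
\[
0\to\Z\to H_0(C^+)\to(\Z/2)^s\to0 \tag{4--2}
\]
is exact, where the generator of $\Z$ has degree $2$.

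Let $s>0$. Every edge loop in $Q$ based at a real point lifts to a loop. So the
transfer of $H_1(Q,\Z)$ has image $(1+\theta)H_1(V(\C),\Z)$, and the first map
of (4--1) has cokernel $A$. By (4--2), the kernel of $\deg$ is $(\Z/2)^{s-1}$,
with basis $p_j-p_1$. The path $c_j$ is a cycle of $C/C^+$ which maps to
$p_j-p_1$. Moreover $2c_j\equiv c_j-\theta c_j$ modulo $C^+$. Thus
$\gamma_j\mapsto c_j$ defines an isomorphism $\Lambda\cong H_1(C/C^+)$.

Let $s=0$. Then $\deg$ is injective. The group $H_1(Q,\Z)$ is generated by the
images of $H_1(V(\C),\Z)$ and of $c$, and the transfer of the latter is
$c+\theta c$. So (4--1) again gives $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem 0.5]
The Kummer sequence and the comparison of \'etale with equivariant cohomology
give
\[
0\to\Pic V\otimes\Q/\Z\to H^2_G(V(\C),\Q/\Z(1))\to\Br(V)\to0 .
\]
The middle group is an extension of the finite group
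$\Tors H^3_G(V(\C),\Z(1))$ by $H^2_G(V(\C),\Z(1))\otimes\Q/\Z$. The left group
is divisible. So we obtain the usual exact sequence
\[
0\to(\Q/\Z)^r\to\Br(V)\to\Tors H^3_G(V(\C),\Z(1))\to0,
\]
which splits because its kernel is divisible. It is compatible with restriction
to a real point, where it becomes $\Br(\R)\cong H^3(G,\Z(1))$. Now apply
Lemmas 4.1 and 4.2.
\end{proof}

Suppose that $H_1(V(\C),\Z)$ is finite, with $2$-primary part $\Z/2$. This holds
when $V_\C$ is the quotient of a surface with no $2$-torsion in its Picard group
by a free involution, which is the class proposed in \cite[\S0]{NS}. Then $V(\C)$
has a unique connected double covering. If $s>0$, the fixed sets of the two lifts
of $\theta$ divide $V(\R)$ into two \emph{halves}. The components $V_1$ and $V_j$
lie in the same half exactly when the loop $c_j-\theta c_j$ lifts to a loop.

\begin{stm}{Corollary 4.3}
For such a surface with $s>0$, the $2$-primary part of $\Br(V)$ is the direct sum
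of $(\QZ)^r$ and the following group:
\begin{itemize}
\item $(\Z/2)^{2s-1}$, if the covering is non-trivial over some $V_j$;
\item $\Z/4\oplus(\Z/2)^{2s-2}$, if it is trivial over $V(\R)$ and both halves
are non-empty;
\item $(\Z/2)^{2s}$, if it is trivial over $V(\R)$ and one half is empty.
\end{itemize}
\end{stm}
\begin{proof}
Localize at $2$. In the first case $A=0$, so $\Lambda=(\Z/2)^{s-1}$. Otherwise
$A=\Z/2$. In the second case some $\ell_j$ is non-zero, so
$\Lambda=\Z/4\oplus(\Z/2)^{s-2}$. In the third case all $\ell_j$ vanish, so
$\Lambda=(\Z/2)^s$.
\end{proof}

For an Enriques surface we have $r=0$, and the covering restricts to the
orientation covering of the real part \cite[Lemma 3.2.1]{NS}. So Corollary 4.3
contains the result of \cite{Kr2} and \cite{MvH} for surfaces with real points.

\end{document}
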